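\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\tru}{\mathsf{t}}
\newcommand{\fal}{\mathsf{f}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\Top}{Top}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Tropical linear regression in arbitrary rank: or, where tractability ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

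\begin{document}

\begin{abstract}
We determine the complexity of approximating a finite subset of $\R^n$ by a tropical linear space of rank $k$, in Hilbert's projective metric. Akian, Gaubert, Qi and Saadi solved the cases $k=1$ and $k=n-1$ and asked about the others. We show that all the others are NP-hard. For $k=2$, the optimal error can be approximated within a factor $2$, but not within a factor below $9/8$ unless $\mathrm{P}=\mathrm{NP}$. For $3\le k\le n-2$, it is NP-hard to approximate it within $2^{n/8}$. We also prove that every configuration of tropical rank three lies on a tropical plane, which can be computed in polynomial time. Exact fitting by a valuated matroid is therefore polynomial for $k\le 3$, as it is for $k=n-1$, and we show that it is NP-hard in all the remaining ranks.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The regression problem in arbitrary rank}
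Let $\T=\R\cup\{-\infty\}$, and let $\|x\|_H=\max_i x_i-\min_i x_i$ be Hilbert's seminorm on $\R^n$. For $v\in\R^n$ and $L\subset\T^n$, set $\dist(v,L)=\inf\{\|v-x\|_H : x\in L\cap\R^n\}$. Given a finite set $\cV\subset\R^n$, the \emph{tropical linear regression problem in rank $k$} asks for
\begin{equation}\label{e-opt}
\opt^{\cC}_k(\cV)=\inf_{L\in\cC_k}\ \max_{v\in\cV}\ \dist(v,L).
\end{equation}
Here $\cC_k$ is one of four tropical analogues of the set of $k$-dimensional subspaces:
\begin{itemize}
\item $\Dr_k$, all tropical linear spaces of rank $k$, given by valuated matroids;
\item $\Gr_k$, the realizable ones, given by the points of the tropical Grassmannian;
\item $\St_k$, the Stiefel ones, given by the maximal minors of a tropical matrix;
\item $\Co_k$, the tropical cones with $k$ generators.
\end{itemize}
Tropical linear spaces of rank $2$, $3$ and $n-1$ are called lines, planes and hyperplanes. Problem~\eqref{e-opt} is the worst-case form of tropical principal component analysis~\cite{YZZ}.

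Akian, Gaubert, Qi and Saadi~\cite{AGQS} proved that regression by a hyperplane is equivalent to solving a mean payoff game, and noted that the case $k=1$ is a linear program. Mean payoff games can now be solved in polynomial time~\cite{OAI,Comin}, so both extreme ranks are tractable. The main question left open in~\cite{AGQS} concerns the range $1<k<n-1$. It is posed there for $\Gr_k$, and the other three classes, as well as $L_p$ errors, are proposed as variants.

\subsection{Results}
We answer this question by a classification, Theorem~\ref{th-main}, summarized in the following table. The middle column is valid for both $\Gr_k$ and $\Dr_k$. The rank may be fixed or may be any polynomial-time computable function of $n$.

\begin{center}
\begin{tabular}{c|l|l}
rank & computing the optimal error & exact fit in $\Dr_k$\\ \hline
$k=1$, $k=n-1$ & polynomial~\cite{AGQS,OAI} & polynomial~\cite{AGG,OAI}\\
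$k=2$ & factor $2$ polynomial, below $9/8$ NP-hard & polynomial~\cite{DSS}\\
$k=3$ & NP-hard within $2^{n/8}$ & polynomial\\
$4\le k\le n-2$ & NP-hard within any factor & NP-hard
\end{tabular}
\end{center}

The polynomial entry for $k=3$ comes from a structure theorem, Theorem~\ref{th-plane}: \emph{a finite set of points lies on a tropical plane if and only if all its $4\times4$ tropical minors are singular.} Equivalently, every tropical polytope of dimension two is contained in a tropical linear space of dimension two. The plane is computed by solving $\binom n2$ tropical linear systems.

At the other end of the range, tractability fails as soon as one passes from codimension one to codimension two. By Theorem~\ref{th-codim}, it is NP-hard to distinguish configurations that lie on a realizable space of codimension $n^{1-\epsilon}$ from configurations that lie on no space of codimension two.

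We also treat the other variants. Regression by Stiefel spaces is NP-hard for $2\le k\le n-2$, and regression by cones is NP-hard for every fixed $k\ge2$. With an $L_p$ error, $p<\infty$, even regression by a hyperplane is NP-hard to approximate within any constant (Theorem~\ref{th-Lp}).

\subsection{Related work, and discussion}
Exact fitting in $\Gr_k$ amounts to computing the Kapranov rank of Develin, Santos and Sturmfels~\cite{DSS}. They proved that configurations of tropical rank two lie on a line. Configurations of tropical rank three lie on a \emph{realizable} plane when $n\le6$~\cite{CJR,Shitov13}, but not when $n\ge7$ in general~\cite{DSS}, and their Kapranov rank is unbounded~\cite{KR}. Theorem~\ref{th-plane} shows that non-realizable planes are the only cause of this failure. It does not extend to rank four: there is a matrix with six rows, tropical rank four and Kapranov rank five~\cite{Shitov13}, and all spaces of codimension two are realizable.

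Kim and Roush~\cite{KR} proved that computing the Kapranov rank is NP-hard, by encoding the realizability of matroids of rank three. Thus the inapproximability of $\opt^{\Gr}_3$, and by padding that of $\opt^{\Gr}_k$ for fixed $k\ge3$, was essentially known. That argument does not apply to valuated matroids, Stiefel spaces, lines or codimension two, since realizability is not an issue there. Our result in codimension two should be compared with the tropical rank, for which the test ``rank at most $n-c$'' reduces to mean payoff games when $c$ is fixed~\cite{AGG}. Exact fitting by cones is NP-hard for sufficiently large fixed $k$~\cite{Shitov14}. Heuristics and special cases for Stiefel spaces appear in~\cite{YZZ,MY}.

Several ideas in our proofs have classical sources. Section~\ref{s-plane} is a valuated analogue of Hall's free completion of partial projective planes~\cite{Hall}. The factor $2$ for lines follows the idea of Agarwala et al.~\cite{ABFPT}, who fit tree metrics by fixing a root and passing to ultrametrics, and it uses games as in~\cite{AGQS}. Section~\ref{s-three} adapts von Staudt's encoding of arithmetic by incidences, which also underlies~\cite{KR}. The closure rules of Section~\ref{s-exact} are in the spirit of reductions for linear network coding~\cite{LL}.

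\subsection{Organization}
Section~\ref{s-prelim} states the known results that we use. Section~\ref{s-plane} proves the structure theorem. Sections~\ref{s-lines} and~\ref{s-three} deal with regression by lines and by planes, and Section~\ref{s-exact} with codimension two and rank four. The classification is derived in Section~\ref{s-main}. Section~\ref{s-Lp} treats $L_p$ errors.

\section{Preliminaries}\label{s-prelim}

We write $x\vee y$ for the entrywise maximum, $\bot$ for the vector identically $-\infty$, and $\one_A$ for the $0/1$ indicator vector of $A\subset[n]$. The \emph{support} of a vector is the set of its finite coordinates. We write $x<y$ if $x\le y$ and $x\ne y$, and $B+i$, $B-i$ for $B\cup\{i\}$, $B\setminus\{i\}$. A finite set of vectors is identified with the matrix having these columns. Inputs of algorithms are integers written in binary. To \emph{approximate $\opt$ within $c$} means to output a number between $\opt$ and $c\cdot\opt$.

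\subsection{Tropical linear spaces}
Two vectors $a,x\in\T^n$ are \emph{orthogonal} if $\max_i(a_i+x_i)$ is $-\infty$ or is attained at least twice. The set $\cH_a$ of vectors orthogonal to $a$ is a tropical cone: it is stable under $\vee$ and under the addition of constants. For $a\neq\bot$ and $v\in\R^n$, the distance $\dist(v,\cH_a)$ is the gap between the two largest entries of $a+v$~\cite{AGQS}.

Let $p:\binom{[n]}k\to\T$ be not identically $-\infty$. For $|I|=k+1$ and $|J|=k-1$, set $c^I_i=p(I-i)$ for $i\in I$ and $d^J_i=p(J+i)$ for $i\notin J$, the other entries being $-\infty$. Then $p$ is a \emph{valuated matroid} if every $c^I$ is orthogonal to every $d^J$. Its \emph{tropical linear space} is $L(p)=\bigcap_I\cH_{c^I}$, and $n-k$ is the \emph{codimension}.

Let $\K$ be the field of Hahn series in $t$ with complex coefficients and real exponents, with $\val$ the largest exponent, so that $\val t=1$. The \emph{realizable} spaces of rank $k$ are the sets $\val(U)$, where $U\subset\K^n$ is a subspace of dimension $k$. We have $\val(U)=L(p)$, where $p$ is the valuation of the Pl\"ucker vector of $U$. The space $L(p)$ is \emph{Stiefel} if $p$ is the vector of maximal tropical minors of a matrix in $\T^{n\times k}$; it then contains the columns of that matrix. We use the following standard facts~\cite{DW,Murota,SS,FR,MS}.

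\begin{itemize}
\item[(L1)] We have $\St_k\subset\Gr_k\subset\Dr_k$ and $\Gr_2=\Dr_2$. The three classes coincide for $k\in\{1,n-1\}$.
\item[(L2)] The sets on which $p$ is finite are the bases of a matroid, and so are the sets on which $p$ is maximal.
\item[(L3)] The restriction of $p$ to the sets avoiding an element $e$, and the map $B\mapsto p(B+e)$, are valuated matroids unless they are identically $-\infty$. Every space in $\Dr_k$ with $k<n$ is contained in a space in $\Dr_{k+1}$.
\item[(L4)] For $v\in\R^n$, we have $\dist(v,L(p))=\max_I\dist(v,\cH_{c^I})$. This follows from the ``red rule'' of~\cite{Ardila,JSY}.
\end{itemize}

When finitely many points of $\R^n$ lie in a cone, the infinite entries of its generators can be replaced by very negative numbers. Hence
\begin{equation}\label{e-chain}
\opt_k^{\Dr}\le\opt_k^{\Gr}\le\opt_k^{\St}\le\opt_k^{\Co}.
\end{equation}
The valuated matroids with $\max p=0$ form a compact set. By (L4), the infimum defining $\opt^{\Dr}_k$ is therefore attained.

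We also need the description of valuated matroids by dual pairs.

\begin{theorem}[\cite{BB}, for the tropical hyperfield]\label{th-BB}
Let $M$ be a matroid on $[n]$. Suppose that for each circuit and each cocircuit of $M$ we are given a vector of $\T^n$ with that support, and that every circuit vector is orthogonal to every cocircuit vector. Then there is a valuated matroid $p$, finite exactly on the bases of $M$, whose vectors $c^I\neq\bot$ are the given circuit vectors up to additive constants.
\end{theorem}

\subsection{Tropical rank}
A square matrix $A$ is \emph{nonsingular} if $\max_\pi\sum_iA_{i\pi(i)}$ is finite and is attained by only one permutation. The \emph{tropical rank} $\trk W$ of a set $W\subset\T^n$ is the largest size of a nonsingular submatrix.

\begin{theorem}[\cite{IR,AGG}]\label{th-rank}
Let $W\subset\T^n$ be finite and let $I\subset[n]$ be nonempty. Some vector $c\ne\bot$ with support in $I$ is orthogonal to all of $W$ if and only if $W$ has no nonsingular submatrix with row set $I$.
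\end{theorem}

It follows that adding tropical linear combinations to $W$ does not change $\trk W$. Moreover $\trk L(p)\le k$, because every $(k+1)$-set contains a circuit of the underlying matroid, and this circuit is the support of some $c^I$. This gives our tool for lower bounds. If $V$ is the matrix of $\cV$, then
\begin{equation}\label{e-lower}
\opt_k^{\Dr}(\cV)<2e\quad\Longrightarrow\quad\text{some real matrix $D$ has $\trk D\le k$ and $\|D-V\|_\infty<e$.}
\end{equation}
Finally, a set $W\subset\R^n$ has tropical rank at least $4$ if and only if there are $v^0,\dots,v^3\in W$, indices $m_0,\dots,m_3$ and real numbers $a_0,\dots,a_3$ with
\begin{equation}\label{e-witness}
v^l_{m_l}+a_l>v^l_{m_h}+a_h\qquad\text{for all }h\ne l,
\end{equation}
see~\cite{Butkovic}. In the language of~\cite{AGQS}, each of the four open sectors contains a point of $W$.

\subsection{Mean payoff games}
Values and optimal positional strategies of mean payoff games with integer weights can be computed in polynomial time. This is due to OpenAI~\cite{OAI}; see~\cite[Theorem~1]{Comin} for an explicit bound. By the equivalence established in~\cite{AGG}, it has the following consequence.

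\begin{theorem}\label{th-mpg}
Consider a finite system of inequalities $\max_j(A_{ij}+x_j)\le\max_j(B_{ij}+x_j)$ with coefficients in $\Z\cup\{-\infty\}$. In polynomial time, one can find a solution $x\ne\bot$ in $\T^n$ or decide that there is none.
\end{theorem}

Fixing the support of a solution and a maximizing term on each right-hand side leaves a system of difference constraints. So, if the finite coefficients are bounded by $K$ in absolute value, we may take the finite entries of $x$ to be integers bounded by $2nK$.

\section{Configurations of tropical rank three lie on a plane}\label{s-plane}

\begin{theorem}\label{th-plane}
Let $n\ge4$. A finite nonempty set $\cV\subset\R^n$ is contained in a tropical linear space of rank three if and only if $\trk\cV\le3$. When $\cV\subset\Z^n$, such a space can be computed in polynomial time.
\end{theorem}

Think of the coordinates as lines of a plane and of the vectors as points, the entry $-\infty$ meaning incidence. We deduce the theorem from the fact that any two lines can be given a common point.

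\begin{proposition}\label{p-meet}
Let $W\subset\T^n$ be a finite set that meets $\R^n$, with $\trk W\le3$, and let $i\ne j$. There is a vector $w\neq\bot$ with $w_i=w_j=-\infty$ and $\trk(W\cup\{w\})\le3$.
\end{proposition}

We reach $w$ by adding one lattice point at a time. In the next three lemmas, $W\subset\Z^n$ is finite and nonempty with $\trk W\le3$, and $P$ is the set of vectors $\bigvee_{w\in W}(\lambda_w+w)$ with $\lambda_w\in\Z$. Thus $\trk P\le3$. We note that
\begin{equation}\label{e-nochain}
P\text{ contains no chain }x^0<x^1<x^2<x^3<x^4=x^0+1 .
\end{equation}
Indeed, choose $m_l$ with $x^l_{m_l}>x^{l-1}_{m_l}$. For $1\le h,l\le4$, the entry $(x^l-x^0)_{m_h}$ equals $1$ if $h\le l$ and $0$ otherwise, and this matrix is nonsingular.

An \emph{atom} at $x\in P$ is a minimal nonempty set $A$ with $x-\one_A\in P$. Distinct atoms at $x$ are disjoint, since $P$ is stable under $\vee$. For $J\subset[n]$, we call $x$ \emph{$J$-maximal} if every $v\in P$ that satisfies $v\le x$ on $J$ satisfies $v\le x$ everywhere.

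\begin{lemma}\label{l-ray}
If $x\in P$ is $\{j\}$-maximal and $y=x-\one_{\{j\}}$, then $\trk(P\cup\{y\})\le3$.
\end{lemma}

\begin{proof}
Otherwise~\eqref{e-witness} holds with $v^0=y$ and $v^1,v^2,v^3\in P$. Write $\hat v_l=v_{m_l}+a_l$ for any vector $v$. Since $\trk P\le3$, the point $x$ cannot replace $y$ in~\eqref{e-witness}. After renumbering, this forces $j=m_1$ and $\hat x_1\ge\hat x_0>\hat x_2$. Maximality gives $\hat v^2_2-\hat x_2\le\hat v^2_1-\hat x_1$. Hence $\hat v^2_2<\hat v^2_1$, which contradicts~\eqref{e-witness}.
\end{proof}

\begin{lemma}\label{l-square}
Let $x\in P$ be $\{i,j\}$-maximal, and let $A\ni i$ and $A'\ni j$ be distinct atoms at $x$. If $y=x-\one_{A\cup A'}$, then $\trk(P\cup\{y\})\le3$.
\end{lemma}

\begin{proof}
For $v\in P$, let $\Top(v)$ be the set of coordinates at which $v-x$ is maximal. By the maximality of $x$, it contains $i$ or $j$. If we normalize $v$ so that $\max(v-x)=0$, then $v\vee(x-\one_A)=x-\one_{A\setminus\Top(v)}$, and likewise for $A'$. Therefore
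\begin{equation}\label{e-top}
\Top(v)\text{ contains $A$ or $A'$, and it contains each of these atoms that it meets.}
\end{equation}

Suppose that~\eqref{e-witness} holds with $v^0=y$ and $v^1,v^2,v^3\in P$. Write $\hat v_l=v_{m_l}+a_l$, and normalize $a$ so that $\hat y_0=0$. The points $y+\one_A$ and $y+\one_{A'}$ belong to $P$, so neither can replace $y$ in~\eqref{e-witness}. After renumbering, we get $m_1\in A$, $m_2\in A'$ and $\hat x_1,\hat x_2\in[0,1)$.

By~\eqref{e-top}, we have $\hat v^3_3-\hat x_3\le\hat v^3_h-\hat x_h$ for some $h\in\{1,2\}$, so $\hat x_3>\hat x_h\ge0$. Since $\hat y_3<0$, it follows that $m_3\in A\cup A'$ and $\hat x_3\in[0,1)$. By symmetry we may assume that $m_3\in A$.

Let $l\in\{1,3\}$ and $h\in\{1,2\}$. As $\hat v^l_l\ge\hat v^l_h$ and $|\hat x_l-\hat x_h|<1$, we have
\[
(v^l-x)_{m_l}>(v^l-x)_{m_h}-1 .
\]
Both sides are integers, so $(v^l-x)_{m_l}\ge(v^l-x)_{m_h}$. By~\eqref{e-top}, we obtain first $m_l\in\Top(v^l)$ and then $A\subset\Top(v^l)$. Thus $\hat v^l_1-\hat v^l_3=\hat x_1-\hat x_3$ for both $l=1$ and $l=3$. But the left-hand side is positive for $l=1$ and negative for $l=3$.
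\end{proof}

Fix $i\ne j$, and let $s_-$ and $s_+$ be the minimum and the maximum of $w_j-w_i$ over $W$, or equivalently over $P$. For an integer $s\in[s_-,s_+]$, let
\begin{equation}\label{e-xs}
x(s)=\bigvee_{w\in W}\bigl(w+\min(-w_i,\,s-w_j)\bigr).
\end{equation}
This is the greatest $x\in P$ with $x_i\le0$ and $x_j\le s$. It satisfies $x(s)_i=0$ and $x(s)_j=s$, so it is $\{i,j\}$-maximal. The next lemma shows that this path can always be pushed upwards.

\begin{lemma}\label{l-push}
There are $s\in[s_-,s_+]$ and $y\in\Z^n$ with $y>x(s)$, $y_i=0$, $y_j=s$ and $\trk(W\cup\{y\})\le3$.
\end{lemma}

\begin{proof}
The point $x(s_-)$ is $\{j\}$-maximal. By Lemma~\ref{l-ray}, we can add the generator $x(s_--1):=x(s_-)-\one_{\{j\}}$ and keep the rank at most three. The point $x(s_+)$ is $\{i\}$-maximal, also after this addition, so we can likewise add $x(s_++1):=x(s_+)+1-\one_{\{i\}}$. Let $\tilde P$ be the resulting enlargement of $P$; atoms are now taken in $\tilde P$. Formula~\eqref{e-xs} for the enlarged set of generators returns the same points $x(s)$ as before, together with the two new ones. So all these points are $\{i,j\}$-maximal in $\tilde P$.

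For $s_-\le s\le s_++1$, we have $x(s)=x(s-1)+\one_{S_s}$ for a set $S_s$ that contains $j$ but not $i$. In particular, $S_{s_-}=\{j\}$ and $S_{s_++1}=[n]-i$. If $S_s$ is not an atom at $x(s)$, a point of $\tilde P$ lies strictly between $x(s-1)$ and $x(s)$. If $[n]\setminus S_s$ is not an atom at $x(s-1)$, a point of $\tilde P$ lies strictly between $x(s)$ and $x(s-1)+1$. By~\eqref{e-nochain}, these two situations exclude each other.

Let $s$ be the largest index such that $S_s$ is an atom at $x(s)$ and $S_s\ne[n]-i$. It exists because $s_-$ qualifies, and $s\le s_+$. Set $A'=S_s$ and $A=[n]\setminus S_{s+1}$. Either $A=\{i\}$, or $S_{s+1}$ is not an atom at $x(s+1)$. In both cases $A$ is an atom at $x(s)$. It differs from $A'$ because it contains $i$.

We claim that $A\cup A'\ne[n]$. Otherwise $S_{s+1}=S_s$. By the choice of $s$, there is then a set $B$ with $\emptyset\ne B\subsetneq S_s$ and $x(s+1)-\one_B\in\tilde P$. Hence
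\[
x(s)-\one_B=\bigl(x(s+1)-\one_B-1\bigr)\vee x(s-1)\in\tilde P ,
\]
which is impossible since $S_s$ is an atom at $x(s)$. By the claim and Lemma~\ref{l-square}, the vector $y=x(s)+1-\one_{A\cup A'}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-meet}]
First let $W\subset\Z^n$, and add repeatedly the vector given by Lemma~\ref{l-push}. The interval $[s_-,s_+]$ does not change, no $x(s)$ decreases, and one of them increases at each step. So some coordinate of some $x(s)$ tends to $+\infty$, while its coordinates $i$ and $j$ stay fixed. For every $N$, we thus obtain a vector $y$ with
\begin{equation}\label{e-far}
\max y=0,\qquad y_i,y_j\le-N,\qquad\trk(W\cup\{y\})\le3 .
\end{equation}
By scaling, the same is true when $W$ has rational entries.

In general, choose $v\in W\cap\R^n$. Replacing each $w\in W$ by $w\vee(v-N)$ shows that $W$ is a limit of real matrices of tropical rank at most three. These matrices form a finite union of rational polyhedral cones. So $W$ is a limit of rational matrices $W_N$ of tropical rank at most three. Choose $y^N$ satisfying~\eqref{e-far} for $W_N$, and let $w$ be a limit point of $(y^N)$ in $[-\infty,0]^n$. Singularity is a closed condition, so $w$ is as required.
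\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-plane}]
Necessity was noted after Theorem~\ref{th-rank}. Suppose that $\trk\cV\le3$. Applying Proposition~\ref{p-meet} to all pairs in turn, we obtain a set $W\supset\cV$ with $\trk W\le3$ that contains, for each pair $J$, a vector $w^J\ne\bot$ equal to $-\infty$ on $J$. Let $C$ be the set of vectors $c\neq\bot$ orthogonal to all of $W$. By Theorem~\ref{th-rank}, every $4$-set contains the support of an element of $C$. Call a triple a \emph{basis} if it contains no such support.

A basis exists. Indeed, take $m_1$ in the support of a vector of $W$, then $m_2$ in the support of some $w^J$ with $m_1\in J$, then $m_3$ in the support of $w^{\{m_1,m_2\}}$. This gives a triangular nonsingular submatrix.

Let $B$ be a basis, let $m\notin B$, and let $c\in C$ have support in $B+m$. Then $c_m$ is finite. As $m$ is arbitrary, no vector of $W$ is identically $-\infty$ on $B$. For $b\in B$ and $w=w^{B-b}$, the entry $w_b$ is therefore finite, and orthogonality gives
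\begin{equation}\label{e-exch}
c_b-c_m=w_m-w_b .
\end{equation}
So $c$ is unique up to an additive constant. Consequently, $B-b+m$ is a basis if and only if $c_b$ is finite, that is, if and only if $w_m$ is finite. If $B'$ is a basis that avoids $b$, then $w$ is finite at some $m\in B'\setminus B$. This is the exchange axiom, so the bases define a matroid $M$.

The support of $c$ is the fundamental circuit of $(B,m)$, and the support of $w$ is the fundamental cocircuit of $(B,b)$. Every circuit and every cocircuit of $M$ arises in this way. Theorem~\ref{th-BB} gives a valuated matroid $p$ of rank three whose vectors $c^I\ne\bot$ belong to $C$. Hence $\cV\subset L(p)$.

It remains to compute $p$. A $4\times4$ submatrix that involves the new column $w$ is singular if and only if each of its $24$ permutation weights is at most the maximum of the others. These are tropical linear inequalities in $w$, so Theorem~\ref{th-mpg} finds $w^J$. Each of the $\binom n2$ steps multiplies the bound on the finite entries by at most $6n$, so the bit sizes remain polynomial. Finally, by~\eqref{e-exch}, we recover $p$ from the relations $p(B-b+m)-p(B)=w^{B-b}_m-w^{B-b}_b$.
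\end{proof}

\section{Regression by lines}\label{s-lines}

\begin{proposition}\label{p-two}
Given $\cV\subset\Z^n$, one can compute in polynomial time a tropical line whose error is at most $2\opt_2^{\Dr}(\cV)$.
\end{proposition}

\begin{proof}
A translate of a line is a line, so we may assume that $0\in\cV$. If a line has error $\delta$, translating it by a vector of seminorm at most $\delta$ gives a line through $0$ with error at most $2\delta$. It suffices to find the best line through $0$.

The condition $0\in L(p)$ reads $p_{jl}\le\max(p_{il},p_{ij})$ for all distinct $i,j,l$. This is the ultrametric inequality, which implies the four-point condition. Hence every $p\ne\bot$ that satisfies it is a valuated matroid. By (L4), the error is at most $\delta\ge0$ if and only if
\[
p_{jl}+v_i\le\delta+\max(p_{il}+v_j,\ p_{ij}+v_l)\qquad\text{for all $v\in\cV$ and distinct $i,j,l$.}
\]
For rational $\delta$, Theorem~\ref{th-mpg} solves the combined system. After fixing the support of $p$ and the maximizing terms, we have difference constraints in at most $\binom n2$ variables. So the least feasible $\delta$ is a rational number with denominator at most $\binom n2$. It is at most $\max_v\|v\|_H$, and binary search finds it.
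\end{proof}

\begin{proposition}\label{p-lines}
From a 3SAT formula one can construct in polynomial time a set $\cV$ such that $\opt_2^{\Co}(\cV)\le2$ if the formula is satisfiable, and $\opt_2^{\Dr}(\cV)\ge9/4$ otherwise.
\end{proposition}

\begin{proof}
Number the occurrences of literals $1,\dots,z-1$, so that each clause consists of three consecutive indices. Rows and columns are indexed by $0,\dots,z$, and we call $0$ and $z$ the \emph{ends}. Let $\kappa_b=1$ if $b$ is the middle occurrence of a clause, and $\kappa_b=0$ otherwise. An ordered pair $(a,b)$ is \emph{marked} in the following three cases: exactly one of $a,b$ is an end; $a=b+1$ and both belong to the same clause; $a<b$ and they carry complementary literals. Define
\[
E_{ab}=\begin{cases}
1+\kappa_b&\text{if $a>b$ and $(a,b)$ is not marked},\\
\kappa_b&\text{if $a>b$ and $(a,b)$ is marked},\\
1&\text{if $a<b$ and $(a,b)$ is not marked},\\
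0&\text{if $a<b$ and $(a,b)$ is marked},
\end{cases}
\]
together with $E_{00}=E_{zz}=0$ and $E_{aa}=3$ for the other $a$. Let $V_{ab}=10|a-b|+E_{ab}$.

Suppose that the formula is satisfiable, and select one true occurrence in each clause. Set $u'_a=v'_a=1$ if $a$ is selected, and $u'_a=v'_a=0$ otherwise. Set $u_a=v_a=0$ at the ends. On a clause $(i,j,l)$, define $(u_a,v_a)$ by the table
\[
\begin{array}{c|ccc}
\text{selected}&a=i&a=j&a=l\\\hline
i&(1,0)&(1,1)&(1,1)\\
j&(1,1)&(0,1)&(1,1)\\
l&(1,1)&(0,2)&(0,1)
\end{array}
\]
The columns of the matrix
\[
D_{ab}=\max\bigl(10(a-b)+u_a+v_b,\ 10(b-a)+u'_a+v'_b\bigr)
\]
lie in a cone with two generators. The numbers $u_a$, $v_b-\kappa_b$, $u'_a$, $v'_b$ belong to $\{0,1\}$. For a marked pair, we have $u_a+v_b-\kappa_b\le1$ if $a>b$, and $u'_a+v'_b\le1$ if $a<b$. Also $D_{aa}=2$ away from the ends. Hence $\|D-V\|_\infty\le1$.

Conversely, suppose that $\opt_2^{\Dr}(\cV)<9/4$. By~\eqref{e-lower}, some matrix $D_{ab}=10|a-b|+X_{ab}$ with $\|X-E\|_\infty<e:=9/8$ has tropical rank at most two. For occurrences $a,b$, set
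\[
A_{ab}=X_{a0}+X_{zb}-X_{z0},\qquad B_{ab}=X_{0b}+X_{az}-X_{0z},
\]
and consider the singular submatrix with rows $0,a,z$ and columns $0,b,z$. The terms $10|a-b|$ contribute at most $20z-20$ to a permutation that uses $(0,0)$ or $(z,z)$, and at least $20z$ to the three other permutations. The contributions of $X$ differ by less than $16$. So only these three permutations can be maximal. After subtracting a common constant, their weights are
\[
10|a-b|+X_{ab},\qquad10(a-b)+A_{ab},\qquad10(b-a)+B_{ab}.
\]
The maximum is attained twice. Thus $X_{ab}=A_{ab}$ if $a>b$, $X_{ab}=B_{ab}$ if $a<b$, and $X_{aa}\le\max(A_{aa},B_{aa})$.

Select the occurrences $a$ with $X_{aa}\le B_{aa}$. If a clause $(i,j,l)$ had no selected occurrence, then
\[
10-4e<A_{ii}+A_{jj}+A_{ll}+X_{z0}=X_{i0}+X_{ji}+X_{lj}+X_{zl}<1+4e .
\]
If two selected occurrences $a<b$ were complementary, then
\[
7-3e<B_{aa}+B_{bb}+X_{0z}=X_{0a}+X_{ab}+X_{bz}<3e .
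\]
Both are impossible for $e=9/8$. So the selected literals extend to a satisfying assignment.
\end{proof}

\section{Regression by planes}\label{s-three}

Exact fitting in rank three is easy by Theorem~\ref{th-plane}, but approximate fitting is not. The reason is that a very negative entry forces an \emph{exact} incidence in every nearby matrix of tropical rank three. Incidences can encode repeated doubling, which magnifies a small discrepancy exponentially.

We reduce from the $2$-colouring of $3$-uniform hypergraphs, which is NP-complete~\cite{Lovasz}.

\begin{proposition}\label{p-planes}
Given a $3$-uniform hypergraph of size $s$ and an integer $T\ge1$, one can construct, in time polynomial in $s$ and $T$, a set $\cV\subset\Z^{3T+O(s)}$ such that $\opt_3^{\Gr}(\cV)\le6$ if the hypergraph is $2$-colourable, and $\opt_3^{\Dr}(\cV)\ge2^{T-1}$ otherwise.
\end{proposition}

\begin{proof}
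Add a private fourth vertex to each edge. The original hypergraph is $2$-colourable if and only if there are signs $\sigma_i=\pm1$ whose sum on each enlarged edge is zero. Let $N=2^T$.

\emph{Symbols and relations.} We define a set $Q$ of symbols and a list of relations $c=a\cdot b$.
\begin{itemize}
\item There are symbols $1,U_0,\dots,U_T$, with relations $U_{h+1}=U_h\cdot U_h$.
\item Each vertex $i$ has symbols $Y_i,Z_i,S_i,G_i,H_i$, with relations $G_i=Y_i\cdot Z_i$, $H_i=S_i\cdot S_i$ and $H_i=U_0\cdot G_i$.
\item Each edge $(i_1,\dots,i_4)$ has eight private symbols $P_h,P'_h$ for $0\le h\le4$, where $P_0=P'_0$ and $P_4=P'_4$. Its relations are $P_h=P_{h-1}\cdot Y_{i_h}$ and $P'_h=P'_{h-1}\cdot Z_{i_{5-h}}$ for $1\le h\le 4$.
\item Each $q\in Q$ has the relations $q=q\cdot1$ and $q=1\cdot q$.
\end{itemize}
Set $\nu(U_h)=2^h$ and $\nu(q)=0$ for the other symbols, with the conventions $\nu(-q)=\nu(q)$ and $\nu(0)=-\infty$.

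\emph{The matrix.} Rows and columns are labelled by formal triples. The rows are the three unit vectors, the triples
\[
\ell^1_q=(1,0,-q),\qquad\ell^2_q=(0,1,-q),\qquad\ell^3_q=(1,-q,0)\qquad(q\in Q),
\]
and $\ell_i=(1,1,-S_i)$ for each vertex. The columns are the three unit vectors, one triple $(c,b,1)$ for each relation $c=a\cdot b$, and the triples $(Y_i,Z_i,1)$, $(S_i,0,1)$, $(0,S_i,1)$ for each vertex. The following pairs of a row and a column are called \emph{incident}:
\begin{itemize}
\item a unit vector and a triple whose corresponding coordinate is $0$;
\item $\ell^1_q$ and a column $(q,\cdot,1)$, or $\ell^2_q$ and a column $(\cdot,q,1)$;
\item $\ell^3_a$ and the column of a relation $c=a\cdot b$;
\item $\ell_i$ and one of the columns $(Y_i,Z_i,1)$, $(S_i,0,1)$, $(0,S_i,1)$.
\end{itemize}
For a row $m$ and a column $v$, set
\[
V_{mv}=\begin{cases}\max_l\nu(m_l)-10N&\text{if they are incident},\\ \max_l\bigl(\nu(m_l)+\nu(v_l)\bigr)&\text{otherwise.}\end{cases}
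\]
Incident entries are at most $-9N$, and the other entries belong to $[0,2N]$.

\emph{A colouring gives a good fit.} Choose algebraically independent complex numbers, one number $\gamma_i$ for each vertex and one number, the value of $P_0$, for each edge. Give the symbols values in $\K$ by setting
\[
U_0=(1+t)^2/t,\qquad S_i=(1+t)\gamma_i,\qquad (Y_i,Z_i)=\begin{cases}(t\gamma_i,\gamma_i)&\text{if }\sigma_i=1,\\(\gamma_i,t\gamma_i)&\text{if }\sigma_i=-1,\end{cases}
\]
and using the relations for the others. The two values of $P_4$ agree because the signs sum to zero. Thus all relations hold, $S_i=Y_i+Z_i$, and the scalar product $m\cdot v$ vanishes on incident pairs. We claim that
\begin{equation}\label{e-window}
\val(m\cdot v)-V_{mv}\in[-1,5]\qquad\text{on all other pairs.}
\end{equation}

Each $q\in Q$ is a monomial in the independent numbers times a Laurent polynomial in $t$ with positive coefficients, and $\val q-\nu(q)\in[0,2]$. Terms with different monomials do not cancel. Two symbols share a monomial only within one of the groups $\{1,U_0,\dots,U_T\}$, $\{Y_i,Z_i,S_i\}$ and $\{G_i,H_i\}$. Inspecting these groups gives
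\[
\val(q-q')-\max(\nu(q),\nu(q'))\in[0,2]\qquad\text{for distinct }q,q'\in Q .
\]
This proves~\eqref{e-window} when $m\cdot v$ has only one term, and also for the rows $\ell^1_q$ and $\ell^2_q$. Three cases remain.
\begin{itemize}
\item For $\ell^3_q$ and the column of $c=a\cdot b$, the product is $(a-q)b$. Since $\nu(a)+\nu(b)-\nu(c)\in\{0,1\}$, the deviation lies in $[0,5]$.
\item For $\ell^3_q$ and $(Y_i,Z_i,1)$, the product is $Y_i-qZ_i$. Its leading terms cancel only if $q=U_0$ and $\sigma_i=1$. It then equals $-(2+t^{-1})\gamma_i$, and the deviation is $-1$. Otherwise the deviation lies in $[0,3]$.
\item For $\ell_i$ and a column $(x,y,1)$, the product is $x+y-S_i$. It vanishes only if $\{x,y\}$ is $\{Y_i,Z_i\}$ or $\{S_i,0\}$, which are the incident cases. Only terms with monomial $\gamma_i$ can cancel, and their sum is zero or has valuation $0$ or $1$. The deviation lies in $[0,2]$.
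\end{itemize}

The vectors $(\val(m\cdot v))_m$ lie on a realizable plane. This plane also contains the vector $\rho_m=\max_l\val m_l$, which is the supremum of the three unit columns. Hence it contains the columns of $D_{mv}=\max(\val(m\cdot v),\rho_m-10N)$. All entries of $D-V$ belong to $[-1,5]$, so the error is at most $6$.

\emph{A good fit gives a colouring.} Suppose that $\opt_3^{\Dr}(\cV)<N/2$. By~\eqref{e-lower}, there is $D$ with $\trk D\le3$ and $\|D-V\|_\infty<N/4$. Number the unit rows and columns $1,2,3$, and put $\alpha_{ml}=D_{ml}-D_{ll}$.

Let $m,v$ be an incident pair of non-unit vectors, and consider the submatrix with rows $1,2,3,m$ and columns $1,2,3,v$. A permutation has weight at most $-2N$ if it uses an incident entry, and at least $-N$ otherwise. The permutations of the second kind send $m\mapsto l\mapsto v$, where $m_l\neq0$ and $v_l\ne0$, and fix the two other unit indices. Since the submatrix is singular,
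\begin{equation}\label{e-inc}
\max\{\alpha_{ml}+D_{lv}:\ m_l\ne0,\ v_l\ne0\}\quad\text{is attained twice.}
\end{equation}
In particular, each of the differences $D_{1v}-D_{3v}$, $D_{2v}-D_{3v}$ and $D_{1v}-D_{2v}$ is constant over the non-unit columns $v$ incident to $\ell^1_q$, $\ell^2_q$ and $\ell^3_q$ respectively. Call these constants $\lambda^1_q,\lambda^2_q,\lambda^3_q$.

A relation $c=a\cdot b$ gives $\lambda^1_c=\lambda^3_a+\lambda^2_b$. The relations $q=q\cdot1$ and $q=1\cdot q$ show that $\mu(q):=\lambda^l_q-\lambda^l_1$ does not depend on $l$. Therefore
\[
\mu(c)=\mu(a)+\mu(b)\qquad\text{for every relation }c=a\cdot b .
\]
For $m=\ell_i$, the columns $(S_i,0,1)$ and $(0,S_i,1)$ give $\alpha_{m3}-\alpha_{m1}=\lambda^1_{S_i}$ and $\alpha_{m3}-\alpha_{m2}=\lambda^2_{S_i}$. Applying~\eqref{e-inc} to $(Y_i,Z_i,1)$, we find that
\begin{equation}\label{e-sum}
\max(\mu(Y_i),\mu(Z_i),\mu(S_i))\quad\text{is attained twice.}
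\end{equation}

With $m=\ell^1_q$ and $m'=\ell^1_1$, we have $\mu(q)=(D_{m3}-D_{m1})-(D_{m'3}-D_{m'1})$. Hence $|\mu(q)-\nu(q)|<N$. It follows that $\mu(U_T)>0$, and so $\tau:=\mu(U_0)=\mu(U_T)/N>0$.

The relations of vertex $i$ give $2\mu(S_i)=\tau+\mu(Y_i)+\mu(Z_i)$. By~\eqref{e-sum}, this rules out $\mu(Y_i)=\mu(Z_i)$. So $\mu(S_i)$ is the larger of these two numbers, and $\mu(Y_i)-\mu(Z_i)=\sigma_i\tau$ for a sign $\sigma_i$. The two expressions of $\mu(P_4)$ show that these signs sum to zero on each edge.
\end{proof}

\section{Exact fitting in codimension two and in rank four}\label{s-exact}

The data of this section have entries in $\{0,-1\}$. For a family $\cF$ of subsets of $[n]$ that contains $\emptyset$, let $\cV_\cF=\{-\one_F:F\in\cF\}$.

\begin{lemma}\label{l-flats}
The set $\cV_\cF$ lies in a space of $\Dr_k$ if and only if all members of $\cF$ are flats of some matroid of rank $k$. If this matroid is representable over $\mathbb{C}$, the space can be taken in $\Gr_k$. If it is transversal, the space can be taken in $\St_k$.
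\end{lemma}

\begin{proof}
A set $F$ is a flat if and only if $|C\setminus F|\ne1$ for every circuit $C$. Given the matroid, let $p$ be $0$ on its bases and $-\infty$ elsewhere. Each $c^I\neq\bot$ is constant on its support, which is a circuit. Circuits have at least two elements because $\emptyset$ is a flat. So $\cV_\cF\subset L(p)$. A complex representation realizes $p$, and a transversal presentation with $k$ sets gives a matrix with entries $0,-\infty$ whose tropical minors are $p$.

Conversely, let $\cV_\cF\subset L(p)$, and let $M$ be the matroid of maximizers of $p$. A circuit $C$ of $M$ is the fundamental circuit of some pair $(B,m)$, so it is the set on which $c^{B+m}$ is maximal. For $0<\epsilon<1$, the vector $-\epsilon\one_F=(-\one_F)\vee(-\epsilon+0)$ belongs to $L(p)$. Its orthogonality to $c^{B+m}$ for small $\epsilon$ gives $|C\setminus F|\ne1$.
\end{proof}

An \emph{equality system} consists of variables, two of which are called $\tru$ and $\fal$, and of constraints ``$x=y$ or $z=w$''. A \emph{solution} assigns to the variables elements of an arbitrary set, so that all constraints hold and $\tru\ne\fal$.

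\begin{lemma}\label{l-eq}
It is NP-hard to distinguish equality systems that have a solution in $\{0,1\}$ from those that have no solution.
\end{lemma}

\begin{proof}
Given a 3SAT formula, take a variable for each literal, with the constraints ``$\ell=\fal$ or $\bar\ell=\fal$''. For each clause $\ell_1\vee\ell_2\vee\ell_3$, take a new variable $u$, with the constraints ``$\ell_1=\tru$ or $u=\tru$'' and ``$u=\ell_2$ or $u=\ell_3$''. A satisfying assignment gives a solution in $\{0,1\}$, with $u=\ell_2\vee\ell_3$. In any solution, the literals equal to $\tru$ meet every clause and contain no complementary pair.
\end{proof}

\subsection{Codimension two}

\begin{theorem}\label{th-codim}
Let $0<\epsilon<1$. For $\cV\subset\{0,-1\}^n$, it is NP-hard to distinguish the case in which $\cV$ lies in no tropical linear space of codimension at least two from each of the following cases:
\begin{enumerate}
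\item[(a)] $\cV$ lies in a realizable space of codimension at least $n^{1-\epsilon}$;
\item[(b)] $\cV$ lies in a Stiefel space of codimension two.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{rule} on a set $E$ is a pair $e\leftarrow S$ with $S\subset E$ and $e\in E\setminus S$. A matroid on $E$ satisfies it if $e$ lies in the closure of $S$. Given a list of rules, add a twin $e^*$ for each $e\in E$, and let $n=2|E|$. Let $\cF$ consist of $\emptyset$ and of the complements of the sets $\{e,e^*\}$, for $e\in E$, and $\{e\}\cup S\cup S^*$, for each rule.

Flats of a matroid are the complements of unions of circuits of its dual. If the above sets are unions of circuits, then each twin lies in the closure of its original, and all rules hold. Conversely, a matroid that satisfies the rules extends to one in which these sets are unions of circuits, by making each twin a copy of its original. By Lemma~\ref{l-flats}, $\cV_\cF$ thus lies in a space of codimension $c$ if and only if the rules are satisfied by a matroid of rank $c$. The space is realizable if this matroid is representable over $\mathbb{Q}$.

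\emph{The rules.} Take an equality system of size $s$ and integers $r\ge2$, $d\ge1$. Put $q=2r-1$. The set $E$ contains the grid $[q]^d$. On each axis-parallel line of the grid, we require every point to lie in the closure of any $r$ others. For each pair $b,b'$ of distinct points on such a line, we add a private copy of the variables of the system, two private elements $g,h$ for each constraint, and the rules
\begin{gather*}
b\leftarrow\{\tru,\fal\},\qquad x\leftarrow\{b,b'\},\quad b'\leftarrow\{x,b\}\quad\text{for each variable }x,\\
g\leftarrow\{x\},\quad g\leftarrow\{y\},\quad h\leftarrow\{z\},\quad h\leftarrow\{w\},\quad b'\leftarrow\{g,h,b\}\quad\text{for ``$x=y$ or $z=w$''.}
\end{gather*}

\emph{A solution $\sigma$ in $\{0,1\}$ gives rank $r^d$.} Represent a grid point $b$ by the vector of monomials $(b^\alpha)_{\alpha\in\{0,\dots,r-1\}^d}$. By Lagrange interpolation, these vectors span $\mathbb{Q}^{r^d}$ and satisfy the grid rules. In the copy attached to $b,b'$, represent $x$ by $b'+\sigma(x)b$. Set $g=x$ if $\sigma(x)=\sigma(y)$ and $g=0$ otherwise, and define $h$ from $z,w$ in the same way. All rules hold.

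\emph{If there is no solution, the rank is at most one.} Consider a matroid that satisfies the rules, and suppose that two points $b,b'$ of an axis-parallel line are independent. In their copy, no variable is a loop or is parallel to $b$. Hence $\tru$ and $\fal$ are not parallel. For each constraint, one of $g,h$ is not a loop, so $x,y$ are parallel or $z,w$ are parallel. The parallel classes then form a solution, a contradiction.

So the non-loops of any axis-parallel line are parallel to one another. If the line has a non-loop, it has at most $r-1$ loops, hence at least $r$ non-loops. Each parallel class therefore meets each such line in $0$ or at least $r$ points. Two nonempty subsets of the grid with this property intersect. Indeed, each meets at least $r>q/2$ of the slices obtained by fixing the last coordinate, so they meet a common slice, and we conclude by induction on $d$. Thus the grid has rank at most one, and all of $E$ lies in its closure.

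\emph{The parameters.} We have $n=O(sdq^{d+1})$. For (a), fix $r$ with $r\ge q^{1-\epsilon/2}$. Then $r^d\ge n^{1-\epsilon}$ for some $d=O(\log s)$, and the construction has polynomial size.

For (b), take $r=2$ and $d=1$. It remains to note that the dual of a matroid of rank two is transversal. If the parallel classes are $C_1,\dots,C_m$, a presentation consists of $|C_i|-1$ copies of each $C_i$, of $m-2$ copies of $\bigcup_iC_i$, and of one singleton for each loop.
\end{proof}

\subsection{Rank four}

\begin{proposition}\label{p-four}
For $\cV\subset\{0,-1\}^n$, it is NP-hard to distinguish the case in which $\cV$ lies in a space of $\Gr_4$ from the case in which it lies in no space of $\Dr_4$.
\end{proposition}

\begin{proof}
Take an equality system in which every variable occurs. We represent each variable by a plane that is not itself listed in $\cF$.

First we create \emph{terminal} points, each attached to some variables. A constraint ``$x=y$ or $z=w$'' has four private terminals $a,b,c,d$, where $a,b,c$ are attached to $x$ and $y$, and $b,c,d$ are attached to $z$ and $w$. Two further terminals $f_1,f_2$ are attached to $\tru$, and a terminal $f_3$ is attached to $\fal$. For each variable $x$, we add a point $o_x$ and two points $g_{x,e},h_{x,e}$ for each terminal $e$ attached to $x$. Finally we add a point $\omega$.

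The \emph{listed lines} are $\{f_1,f_2\}$, the pair $\{a,d\}$ of each constraint, and, for each variable $x$, the sets
\begin{equation}\label{e-lines}
\{o_x\}\cup\{g_{x,e}\}_e,\qquad\{o_x\}\cup\{h_{x,e}\}_e,\qquad\{e,g_{x,e},h_{x,e}\}\quad(e\text{ attached to }x).
\end{equation}
Let $\cF$ consist of $\emptyset$, the singletons, the set $\{f_1,f_2,f_3\}$, and the sets $\ell$ and $\ell+\omega$ for each listed line $\ell$.

Suppose that these are flats of a matroid of rank four. The matroid is simple. The chains of flats show that each listed line has rank two and that $\{f_1,f_2,f_3\}$ has rank three. The first two lines in~\eqref{e-lines} meet, so they span a flat $\Pi_x$ of rank three. This flat contains all terminals attached to $x$. If $\Pi_x\ne\Pi_y$ and $\Pi_z\ne\Pi_w$ for some constraint, then $\{a,b,c\}$ and $\{b,c,d\}$ have rank two. So $b$ lies in the closure of the flat $\{a,d\}$, which is impossible. If $\Pi_\tru=\Pi_\fal$, this flat equals $\{f_1,f_2,f_3\}$, although it contains $o_\tru$. Hence $x\mapsto\Pi_x$ is a solution.

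Conversely, let $\sigma$ be a solution in $\{0,1\}$. Take two planes $\Pi_0,\Pi_1$ of $\mathbb{P}^3(\mathbb{C})$ that meet in a line $\Lambda$. Place each terminal generically in the intersection of the planes $\Pi_{\sigma(x)}$ over the variables $x$ to which it is attached. For each variable $x$, choose in $\Pi_{\sigma(x)}$ two generic lines and a generic line through each attached terminal. Their intersections define $o_x,g_{x,e},h_{x,e}$ according to~\eqref{e-lines}. Place $\omega$ generically. All these choices are made independently.

In each constraint, at most one of $a,d$ lies on $\Lambda$. So none of the lines $ad$ and $f_1f_2$, nor the plane $f_1f_2f_3$, contains $\Lambda$. They therefore contain no further terminal. A line chosen for $x$ contains no terminal other than the prescribed one, and no three lines chosen for $x$ are concurrent. Each of $o_x,g_{x,e},h_{x,e}$ is a generic point of $\Pi_{\sigma(x)}$ relative to the terminals and to the choices made for the other variables. Thus all points are distinct, and the span of a member of $\cF$ contains no other point of the configuration. We conclude by Lemmas~\ref{l-flats} and~\ref{l-eq}.
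\end{proof}

\section{The classification theorem}\label{s-main}

In the next theorem, $k=k(n)$ is a function computable in time polynomial in $n$, and the conditions on $k$ are required for all large $n$.

\begin{theorem}[Classification]\label{th-main}
Let $\cC$ be $\Gr$ or $\Dr$.
\begin{enumerate}
\item If $k\in\{1,n-1\}$, then $\opt_k^\cC$ can be computed in polynomial time.
\item If $k=2$, then $\opt_k^\cC$ can be approximated within $2$ in polynomial time, and it is NP-hard to approximate it within any factor less than $9/8$.
\item If $3\le k\le n-2$, it is NP-hard to approximate $\opt_k^\cC$ within $2^{n/8}$.
\item Whether $\opt_k^{\Dr}=0$ can be decided in polynomial time if $k\le3$ or $k=n-1$. If $4\le k\le n-2$, deciding whether $\opt_k^\cC=0$ is NP-hard.
\item It is NP-hard to approximate $\opt_k^{\St}$ within any factor less than $9/8$ if $2\le k\le n-2$. The same holds for $\opt_k^{\Co}$, for each fixed $k\ge2$.
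\end{enumerate}
\end{theorem}

We pass between ranks by two operations. Fix $v^0\in\cV$, let $K=\max_{v\in\cV}\|v\|_\infty$, and set
\[
\cV^{\uparrow}=\{(v,-6K-1):v\in\cV\}\cup\{(v^0,0)\},\qquad\cV^{=}=\{(v,v_n):v\in\cV\}.
\]

\begin{lemma}\label{l-pad}
For $k<n$, we have $\opt^{\Dr}_{k+1}(\cV^\uparrow)\ge\opt^{\Dr}_k(\cV)$ and $\opt^{\Dr}_k(\cV^=)\ge\opt^{\Dr}_k(\cV)$.
\end{lemma}

\begin{proof}
Let $e=n+1$. The valuated matroid that is identically zero shows that $\opt_k^{\Dr}(\cV)\le2K$. Suppose that a space $L(p)$ of rank $k+1$ fits $\cV^\uparrow$ with error $\delta\le2K$. Given $v\in\cV$, choose $x,y\in L(p)$ within sup-distance $\delta/2$ of $(v,-6K-1)$ and $(v^0,0)$ respectively. Then
\begin{equation}\label{e-pad}
x_i-x_e>3K\ge y_i-y_e\qquad\text{for all }i\in[n].
\end{equation}
The map $p'(B)=p(B+e)$ is not identically $-\infty$, since otherwise some $c^I$ would have support $\{e\}$. So $p'$ is a valuated matroid of rank $k$ on $[n]$. Let $I\subset[n]$ have size $k+1$, and suppose that $c=c^{I+e}\ne\bot$. Since $c$ is orthogonal to $y$, we have $c_e+y_e\le\max_{i\in I}(c_i+y_i)$. By~\eqref{e-pad}, the maximum of $c+x$ is not attained at $e$, so it is attained twice in $I$. Thus $(x_1,\dots,x_n)\in L(p')$, which proves the first inequality.

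For the second one, let $p$ have rank $k$ on $[n+1]$. The projection of $L(p)$ to $\T^n$ lies in the space of the restriction of $p$ to $[n]$, unless this restriction is identically $-\infty$. In that case it lies in the space of $B\mapsto p(B+e)$, of rank $k-1$. We conclude by (L3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Assertion (1) follows from~\cite{AGQS} and the polynomial solvability of mean payoff games. Assertion (2) follows from Propositions~\ref{p-two} and~\ref{p-lines}, (L1) and~\eqref{e-chain}. For $k\le3$, we have $\opt_k^{\Dr}(\cV)=0$ if and only if $\trk\cV\le k$, by~\cite{DSS} and Theorem~\ref{th-plane}. This is checked by listing the minors of size $k+1$, which gives the first part of (4).

For the remaining assertions, take an instance $\cV\subset\Z^{n_0}$ in rank $k_0$. Apply the operation $\uparrow$ to it $a$ times, and then the operation $=$ to the result $b$ times. We obtain an instance in rank $k_0+a$ and dimension $n_0+a+b$, whose entries have $O(a)$ more bits. By Lemma~\ref{l-pad}, lower bounds on $\opt^{\Dr}$ are preserved.

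Upper bounds are preserved too. If $L$ fits $\cV$, then $L\times\T^a$, with its last coordinate repeated $b$ times, fits the new instance with the same error. This set is realizable if $L$ is. It has $k_0+a$ generators if $L$ is a cone with $k_0$ generators. If $L$ is Stiefel and $a\ge1$, it is the Stiefel space of a block-diagonal matrix.

Now start from a 3SAT formula. Choose $n$ polynomially large, so that the instances given by Propositions~\ref{p-lines}, \ref{p-planes} and~\ref{p-four} and by Theorem~\ref{th-codim}(b) all have dimension $n_0<n/2$. In Proposition~\ref{p-planes} we take $T=\lfloor n/7\rfloor$. This is possible since $3/7<1/2$, and the gap $2^T/12$ exceeds $2^{n/8}$ for large $n$.

If $k(n)\ge n/2$, we pad the instance of codimension two with $a=k(n)-n_0+2\ge1$ and $b=n-k(n)-2\ge0$. It is then hard to distinguish $\opt^{\St}_k=0$ from $\opt^{\Dr}_k>0$. By~\eqref{e-chain}, this covers (3), (4) and (5).

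If $k(n)<n/2$, we use the instance of rank $k_0=3$ for (3), that of rank $k_0=4$ for (4), and that of rank $k_0=2$ for (5). We pad it with $a=k(n)-k_0\ge0$ and $b=n-n_0-a\ge0$, and conclude by~\eqref{e-chain}.
\end{proof}

\section{Regression with an $L_p$ error}\label{s-Lp}

The tractability of hyperplanes also depends on taking the maximum over the data in~\eqref{e-opt}. In this section $p$ denotes a real exponent, and $\cV$ is a list in which points may be repeated. The case $p=1$ is the best-fit hyperplane problem of~\cite{YZZ}.

\begin{theorem}\label{th-Lp}
For each fixed $p\in[1,\infty)$, it is NP-hard to approximate
\[
\inf_{a\ne\bot}\Bigl(\sum_{v\in\cV}\dist(v,\cH_a)^p\Bigr)^{1/p}
\]
within any constant factor, even when the data have entries in $\{0,1\}$.
\end{theorem}

\begin{proof}
Let $\tau$ be the least size of a set that meets all members of a family $\mathcal{E}$ of nonempty subsets of $[N]$. It is NP-hard to approximate $\tau$ within any constant~\cite{DinurSteurer}. We use the coordinates $0,0',1,\dots,N$. The list contains each $\one_{\{i\}}$ once, for $i\in[N]$. It also contains $\lceil8^p\rceil N$ copies of each of the \emph{heavy} points $\one_{\{0,0',i\}}$, $\one_{E+0}$ and $\one_{E+0'}$, for $i\in[N]$ and $E\in\mathcal{E}$.

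If $A$ meets all members of $\mathcal{E}$, take $a=0$ on $A\cup\{0,0'\}$ and $a=-1$ elsewhere. The sum of the $p$th powers is then $|A|$.

Conversely, normalize $a$ so that $\max a=0$. If a heavy point is at distance more than $1/8$ from $\cH_a$, the sum exceeds $N\ge\tau$. Otherwise, the points $\one_{\{0,0',i\}}$ force $\max(a_0,a_{0'})\ge-1/8$. The other heavy points then force the set $A=\{i\in[N]:a_i\ge-1/4\}$ to meet every $E\in\mathcal{E}$. Each $\one_{\{i\}}$ with $i\in A$ is at distance at least $3/4$. So the infimum lies between $\frac34\tau^{1/p}$ and $\tau^{1/p}$.
\end{proof}

\section{Concluding remarks}

Unless $\mathrm{P}=\mathrm{NP}$, points and hyperplanes are the only tropical linear spaces for which regression can be solved exactly in polynomial time. For the classes $\Gr$ and $\Dr$, lines are the only other ones that admit a constant-factor approximation.

Some finer questions remain. We do not know the best approximation factor for lines, which lies between $9/8$ and $2$. For Stiefel spaces and cones of small fixed rank, our results leave room for constant-factor algorithms. Finally, Theorem~\ref{th-plane} suggests the question whether every configuration of tropical rank $r$ lies in a tropical linear space whose rank is bounded in terms of $r$ alone. For realizable spaces the answer is negative already for $r=3$~\cite{KR}. For valuated matroids, the first case that we cannot decide is $r=4$.

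\end{document}
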